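\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ctwo}{\ensuremath{\mathsf{C}^2}}
\newcommand{\mso}{\textsf{MSO}}
\newcommand{\nexp}{\textsf{NEXPTIME}}
\newcommand{\conexp}{\textsf{coNEXPTIME}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\vv}{\mathbf{v}}

\title{The Decidable Theory Problem for\\ Two-Variable Logic with Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decidable theory problem for a logic asks whether the models of a given sentence have a decidable first-order theory. Tarski showed that this problem is unsolvable for first-order logic. We solve it for two-variable logic with counting, over finite as well as arbitrary models, and prove that it is \conexp-complete. The theory is decidable exactly when the models are bounded modifications of graphs with at most one cycle per component. Over finite models, this is equivalent to bounded clique-width. The same method decides whether the models have bounded treewidth, and whether they interpret all finite graphs. With three variables, all these problems are undecidable.
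\end{abstract}

\section{Introduction}

The theory of a class of structures is the set of sentences that hold in all its members. Very simple axioms can define classes on either side of the border of decidability. For instance, a single unary function has a decidable theory, even in monadic second-order logic (\mso) \cite{Rabin}, whereas two permutations of a finite set have an undecidable first-order theory \cite{Willard}. Such results are usually proved one class at a time. Tarski showed that no general procedure can replace this work: it is undecidable whether a given first-order sentence axiomatizes a decidable theory \cite{TMR}.

Width parameters explain much of this border. A definable class of finite graphs of bounded treewidth or clique-width has a decidable \mso\ theory \cite{CE}. Conversely, Seese conjectured that a decidable \mso\ theory forces bounded clique-width \cite{Seese}, and Courcelle and Oum proved this for \mso\ with parity counting \cite{CO}. For first-order theories the converse fails in general, since the finite square grids have a decidable first-order theory. Moreover, a width criterion yields an algorithm only if the width can be estimated from the axioms.

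\emph{Two-variable logic with counting} (\ctwo) has two reusable variables and quantifiers of the form ``there are at least $k$''. It expresses functionality, bijections and degree constraints, and it contains the standard description logics with number restrictions, inverse roles and nominals. Its satisfiability and finite satisfiability problems are decidable \cite{GOR,PST,PH}. Hence one can decide whether a \ctwo\ sentence entails another \ctwo\ sentence. This says nothing about consequences with more variables, as the example of two permutations shows.

This paper solves Tarski's problem for \ctwo, under both the finite and the unrestricted semantics. We prove that the models of a \ctwo\ sentence behave in exactly one of three ways.
\begin{enumerate}
\item They are bounded modifications of graphs with at most one cycle per component. Then even their \mso\ theory is decidable.
\item They interpret all finite graphs of degree at most three, but are bounded modifications of graphs that exclude a topological minor. Then their first-order theory is undecidable, but the class is stable and, over finite models, first-order query evaluation is fixed-parameter tractable.
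\item They interpret all finite graphs.
\end{enumerate}
The case is computable from the sentence, and recognizing the first case is \conexp-complete. Over finite models, the first case is equivalent to bounded clique-width. Thus Seese's criterion holds for \ctwo-definable classes in an effective form, already for first-order theories. We also show that boundedness of the treewidth is \conexp-complete, and that the treewidth, when bounded, is at most doubly exponential in the size of the sentence, which is optimal. We know of no earlier algorithm for any of these problems, even for two-variable logic without counting.

\subsection{Related work}

Classifications of decidable theories exist for certain equational axioms, most notably that of McKenzie and Valeriote for locally finite varieties \cite{MV}. The closest work on computing widths from formulas is by Bozga, Bueri, Iosif and Zuleger \cite{BBIZ}, continued in \cite{BIZ}. They show that boundedness of the treewidth is undecidable for first-order logic and decidable for an inductive separation logic. Their unbounded case glues many copies of a connected piece into a grid minor. Lemma~\ref{lem:glue} uses the same principle. Here the gluing must preserve counting constraints, and the resulting graph must be first-order definable, rather than just a minor.

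The description of \ctwo\ models by types, silent pairs and linear equations is standard \cite{Calvanese,GOR,PST,PH}; we follow Pratt-Hartmann \cite{PH}. Kopczy\'nski and Tan use linear constraints to prove that \ctwo\ spectra are semilinear \cite{KT}. Kotek, Veith and Zuleger decide finite satisfiability for a combination of \ctwo\ with \mso, where a bound on the treewidth of the \mso\ part is given in advance \cite{KVZ}. The individual finite graphs that \ctwo\ identifies up to isomorphism are classified in \cite{AKRV,KSS}. That classification also combines complementation with nearly acyclic graphs, but concerns one structure rather than the models of a sentence. Recovering a sparse graph from a dense one by comparing neighborhoods is an idea of Gajarsk\'y et al.\ \cite{GHOLR}.

\subsection{Motivating examples}

The sentence $\forall x\,\exists^{=1}y\,R(x,y)$ defines the graphs of unary functions. Their degree is unbounded, but each component has at most one cycle, and the theory is decidable. The sentence $\forall x\,\exists^{=1}y\,\neg R(x,y)$ defines their complements. These have unbounded treewidth, and the theory is still decidable. So the relevant edges are the pairs that differ from a default, which need not be the absence of relations.

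Two permutations allow components with two independent cycles. Taking copies of such a component and reconnecting two of its edges across the copies preserves all degree constraints. In this way one encodes every graph of degree three. With two arbitrary functions, an element can point to any two others, and nothing limits how often an element is pointed to. One then encodes every graph.

Finally, let a sentence say that $g$ is a bijection from the complement of $P$ to the complement of $Q$, that $Q$ has at most five elements, and that $E\subseteq P\times P$. In a finite model, $P$ has at most five elements, so $E$ is harmless. In an infinite model, $E$ can be any graph. Hence an algorithm must find out which elements can be replicated, and the answer depends on global counting. We shall see that all but boundedly many elements of a model can be replicated, and that it suffices to search among them for two connected cycles, or for a path whose ends can be redirected.

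\section{Two-Variable Logic with Counting}

This section fixes the terminology, lists the results that we use from the literature, and states the decision problems.

\subsection{Structures and graphs}

A signature $\sigma$ is a finite set of unary and binary relation symbols. Structures are nonempty and at most countable. The \emph{1-type} $\tp(a)$ of an element is the set of atoms in $x$ that it satisfies. The \emph{2-type} $\tp(a,a')$ of two distinct elements is the set of atoms in $x,y$ that they satisfy; it \emph{joins} $\tp(a)$ to $\tp(a')$. The \emph{link} $\lk(a,a')$ consists of those atoms of $\tp(a,a')$ that have the form $R(x,y)$ or $R(y,x)$ with $R\in\sigma$. We write $\tau^{-1}$ for the result of exchanging $x$ and $y$ in a 2-type or link $\tau$. The \emph{Gaifman graph} consists of the pairs with a nonempty link. The treewidth of a structure is the supremum of the treewidths of the finite subgraphs of its Gaifman graph. For treewidth and clique-width we refer to \cite{CE}.

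Graphs are simple and undirected. A graph is \emph{subcubic} if all its degrees are at most three. A \emph{bicycle} is a finite connected graph with more edges than vertices, and a \emph{pseudoforest} is a graph that contains no bicycle. A pseudoforest has treewidth at most two, and can be oriented with all out-degrees at most one. A minimal bicycle consists of two cycles sharing a vertex, of two disjoint cycles joined by a path, or of three internally disjoint paths with the same ends. We call these two or three cycles and paths its \emph{threads}. All its degrees lie in $\{2,3,4\}$, and some degree exceeds two.

The next definition makes the phrase ``bounded modification'' precise.

\begin{defi}\label{def:variant}
A $\sigma$-structure $A$ is a \emph{$k$-variant} of a graph $G$ if there are a set $Z\subseteq A$ of at most $k$ elements, a coloring $\col$ of $A\setminus Z$ with at most $k$ colors, and a table $b$ of links with $b(c',c)=b(c,c')^{-1}$, such that $V(G)=A\setminus Z$ and
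\[
\lk(a,a')=b(\col(a),\col(a'))\quad\text{for all distinct nonadjacent } a,a'\in V(G).
\]
A class is \emph{tree-like} if, for some $k$, all its members are $k$-variants of pseudoforests. It is \emph{sparse} if, for some $k$, all its members are $k$-variants of graphs that contain no subdivision of $K_k$.
\end{defi}

A $k$-variant of $G$ has a simple encoding. Unary predicates name the elements of $Z$ and record, for each element, its 1-type, its color and its links to $Z$. Binary predicates record the links along the edges of $G$. For fixed $k$ there are finitely many tables, so unary predicates can record $b$ as well. Quantifier-free formulas that depend only on $k$ and $\sigma$ then recover the structure. If $G$ is a pseudoforest, the binary predicates can be replaced by one unary function, which follows the orientation, and further unary predicates.

A class $\K$ \emph{interprets} a class $\mathcal G$ of graphs if there are first-order formulas $\mathit{dom}(x,\bar z)$, $\mathit{eq}(x,y,\bar z)$ and $\mathit{adj}(x,y,\bar z)$ with the following property. For each $G\in\mathcal G$ there are $A\in\K$ and parameters $\bar c$ in $A$ for which the formulas define a set, an equivalence on it, and a relation invariant under this equivalence, with quotient isomorphic to $G$. A class is \emph{stable} if no first-order formula $\theta(\bar x,\bar y)$ admits, for every $n$, tuples $\bar a_1,\bar b_1,\dots,\bar a_n,\bar b_n$ in some member such that $\theta(\bar a_i,\bar b_j)$ holds exactly when $i<j$. A stable class does not interpret all finite graphs.

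\subsection{The logic}

The formulas of \ctwo\ are built from atoms and equalities in the variables $x,y$, using Boolean connectives, the usual quantifiers, and the quantifiers $\exists^{\ge k}$, $\exists^{\le k}$ and $\exists^{=k}$, with $k$ written in binary. Under the \emph{finite semantics}, ``model'' means finite model. Under the \emph{unrestricted semantics}, it means finite or countable model. We write $\K_\varphi$ for the class of models of $\varphi$. All statements below hold for both semantics, unless one is specified.

By \emph{query evaluation} on a class $\K$ of finite structures, we mean the problem of deciding $A\models\theta(\bar c)$, given $A\in\K$, a first-order formula $\theta(\bar z)$ and a tuple $\bar c$, parameterized by the length of $\theta$. We rely on the following known results.

\begin{fact}\label{fact:known}\hfill
\begin{enumerate}
\item\label{k:sat} Satisfiability and finite satisfiability of \ctwo\ are \nexp-complete \cite{PH}. For three-variable first-order logic over binary signatures, both are undecidable \cite{BGG}.
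\item\label{k:rabin} The countable structures with one unary function and some unary predicates have a decidable \mso\ theory \cite{Rabin}, and so do the finite ones \cite{CE}.
\item\label{k:cw} Fixed quantifier-free formulas map a class of finite binary structures of bounded treewidth to a class of bounded clique-width. For each $k$, the finite $\sigma$-structures of clique-width at most $k$ have a decidable \mso\ theory \cite{CE}.
\item\label{k:willard} Every class of graphs that contains all finite subcubic graphs has an undecidable first-order theory \cite{Willard}.
\item\label{k:sparse} A class of binary structures whose Gaifman graphs contain no subdivision of a fixed complete graph is stable \cite{PZ,AA}. If its members are finite, query evaluation on it is fixed-parameter tractable \cite{DKT}.
\item\label{k:aw} Evaluating first-order sentences on all finite graphs is $\mathsf{AW}[*]$-hard \cite{DFT}.
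\end{enumerate}
\end{fact}

\subsection{A normal form}

We use a variant of the usual normal form. Since we need to preserve the models, and not just satisfiability, we include the proof.

\begin{lem}\label{lem:nf}
Given a \ctwo\ sentence $\varphi$ over $\sigma$, one can compute in polynomial time numbers $C,D\ge1$, a signature $\sigma^*\supseteq\sigma$ with some binary symbols designated as \emph{counting symbols}, and a sentence
\[
\varphi^*=\forall x\,\alpha(x)\wedge\forall x\forall y\,(x\ne y\to\beta(x,y))\wedge\bigwedge\nolimits_i\forall x\,\big(\gamma_i(x)\to\exists^{=c_i}y\,(y\ne x\wedge f_i(x,y))\big),
\]
where $\alpha,\beta,\gamma_i$ are quantifier-free and the $f_i$ are counting symbols, such that:
\begin{enumerate}
\item the $\sigma$-reduct of every model of $\varphi^*$ satisfies $\varphi$;
\item every model of $\varphi$ with at least $C$ elements is such a reduct;
\item in a model of $\varphi^*$, for each $a$, at most $D$ elements $a'\ne a$ satisfy $f(a,a')$ for some counting symbol $f$.
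\end{enumerate}
\end{lem}
\begin{proof}
We remove the quantifiers from the inside out. An innermost quantified subformula is a Boolean combination of at most two formulas $\exists^{\ge k}y\,\chi(x,y)$, with $k\ge1$ and $\chi$ quantifier-free, up to exchanging the variables. Replace each of them by $p(x)$, for a new unary symbol $p$, and add two counting symbols $f,g$. Let $k_a=k-1$ if $\chi(a,a)$ holds and $k_a=k$ otherwise. Counting only successors different from $a$, we require the following.
\begin{itemize}
\item If $p(a)$ holds, then $a$ has exactly $k_a$ $f$-successors and no $g$-successor.
\item If $p(a)$ fails, then $k_a\ge1$, and $a$ has no $f$-successor and exactly $k_a-1$ $g$-successors.
\item For $a\neq a'$, $f(a,a')$ implies $\chi(a,a')$, and $\neg p(a)\wedge\chi(a,a')$ implies $g(a,a')$.
\end{itemize}
These conditions have the required shape and force $p$ to define the subformula. They can be met in every structure with at least $k$ elements. At the end, $\varphi$ has become a Boolean combination of atoms whose truth does not depend on their argument. We write it in the variable $x$ and add it to $\alpha$. Take for $C$ the maximum and for $D$ the sum of the numbers $k$.
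\end{proof}

From now on, we fix $\varphi$ and $\varphi^*$. Types refer to $\sigma^*$, whereas \emph{links always refer to $\sigma$}. In particular, links can be tested by formulas over $\sigma$. Let $T$ be the number of 2-types over $\sigma^*$. The numbers $C$, $D$ and $T$ are at most exponential in a polynomial of $|\varphi|$.

We consider only the 2-types that satisfy $\alpha(x)\wedge\alpha(y)\wedge\beta(x,y)\wedge\beta(y,x)$. Such a type $\tau$ is \emph{outgoing} if it contains $f(x,y)$ for some counting symbol $f$. An outgoing type is \emph{two-way} if $\tau^{-1}$ is also outgoing, and \emph{one-way} otherwise. A type is \emph{silent} if neither $\tau$ nor $\tau^{-1}$ is outgoing. An element $a$ \emph{addresses} $a'$ if $\tp(a,a')$ is outgoing, so each element addresses at most $D$ others. Let $\deg_\tau(a)$ be the number of $a'$ with $\tp(a,a')=\tau$.

The following consequence of the normal form is how we shall verify that a structure is a model. If all its pairs have such 2-types, and each element has the same 1-type and the same outgoing degrees as some element of a model of $\varphi^*$, then the structure satisfies $\varphi^*$.

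\subsection{The decision problems}

\begin{defi}\label{def:problems}
Given a sentence $\varphi$, the \emph{decidable theory problem} asks whether the first-order theory of $\K_\varphi$ is decidable. The \emph{stability problem} asks whether $\K_\varphi$ is stable, and the \emph{treewidth problem} asks whether $\K_\varphi$ has bounded treewidth.
\end{defi}

We solve these problems in three steps. Section~\ref{sec:pump} shows that almost all elements of a model can be copied and reconnected. Section~\ref{sec:class} uses this to characterize each property by the absence of an obstruction. Section~\ref{sec:alg} reduces the search for obstructions to satisfiability.

\section{Pumping Models}\label{sec:pump}

Throughout this section, $M$ is a model of $\varphi^*$. We construct new models from $M$, with full control over the pairs that are not silent.

\subsection{Pumpable elements}

A 1-type is \emph{frequent} if at least $2D+2$ elements of $M$ have it. Frequent types never force two elements to address one another.

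\begin{lem}\label{lem:silent}
Any two frequent 1-types, equal or not, are joined by a silent type.
\end{lem}
\begin{proof}
Choose sets $X$ and $Y$ of $2D+2$ elements of the respective types. The set $X\times Y$ contains at least $(2D+2)(2D+1)$ pairs of distinct elements. In at most $2D(2D+2)$ of them, one element addresses the other.
\end{proof}

Let $U$ be the set of elements that have a frequent 1-type and are addressed only by elements of frequent 1-type. Then
\[
|M\setminus U|\le N_0:=(D+1)(2D+1)T.
\]
A two-way type is \emph{scarce} if only finitely many pairs of $M$ have it. If $M$ is finite, all two-way types are scarce. Let $U_0$ be the finite set of elements of $U$ that occur in a pair of scarce type. To each $a\in M$ we associate the vector
\[
\vv(a)=\big(\deg_\tau(a)-\deg_{\tau^{-1}}(a)\big)_{\tau\text{ scarce}}.
\]
Its entries have absolute value at most $D$, and $\|\vv(a)\|_1\le2D$. Only finitely many of these vectors are nonzero. Their sum is zero, because $\tau$ and $\tau^{-1}$ occur equally often.

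\begin{defi}
A finitely supported map $\lambda:U\to\mathbb N$ is \emph{balanced} if $\sum_a\lambda(a)\vv(a)=0$. An element $a\in U$ is \emph{pumpable} if $\lambda(a)>0$ for some balanced $\lambda$. The set of pumpable elements is denoted $M^\circ$.
\end{defi}

Sums of balanced maps are balanced, and $U\setminus U_0\subseteq M^\circ$. The number of the other elements has a bound that does not depend on $M$.

\begin{lem}\label{lem:few}
$|M\setminus M^\circ|\le N$, where $N:=N_0\,(1+2D\cdot T!\cdot D^T)$.
\end{lem}
\begin{proof}
Let $P=U\setminus M^\circ\subseteq U_0$, and assume that $P\neq\emptyset$. No nonnegative rational combination of the vectors $\vv(a)$, $a\in U_0$, is zero and gives positive weight to an element of $P$. By Farkas' lemma \cite{Schrijver}, there is a vector $\mathbf y$ with
\[
\mathbf y\cdot\vv(a)\ge1\quad(a\in P),\qquad \mathbf y\cdot\vv(a)\ge0\quad(a\in U_0\setminus P).
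\]
This system has at most $T$ unknowns and integer coefficients of absolute value at most $D$. Cramer's rule, applied to a minimal face of its solution set, gives a solution with $\|\mathbf y\|_\infty\le T!\cdot D^T$. Therefore
\[
|P|\le\sum_{a\in U}\mathbf y\cdot\vv(a)=-\sum_{a\notin U}\mathbf y\cdot\vv(a)\le N_0\cdot2D\cdot T!\cdot D^T.\qedhere
\]
\end{proof}

Note that $N$ is at most doubly exponential in a polynomial of $|\varphi|$.

\subsection{Patterns}

A pattern describes finitely many copies of pumpable elements, together with some of the pairs between them.

\begin{defi}\label{def:pattern}
A \emph{pattern} is a nonempty finite graph $H$, together with an \emph{origin} $o(u)\in M^\circ$ for each vertex $u$ and a 2-type $\tau_H(u,w)$ for each ordered pair of adjacent vertices, such that:
\begin{enumerate}
\item $\tau_H(u,w)$ joins $\tp(o(u))$ to $\tp(o(w))$, and $\tau_H(w,u)=\tau_H(u,w)^{-1}$;
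\item for each vertex $u$ and each outgoing $\tau$, the number $\deg^H_\tau(u)$ of neighbors $w$ with $\tau_H(u,w)=\tau$ is at most $\deg_\tau(o(u))$.
\end{enumerate}
The pattern is \emph{closed} if $\deg^H_\tau(u)=\deg_\tau(o(u))$ for all $u$ and all scarce $\tau$.
\end{defi}

Every nonempty finite graph on a subset of $M^\circ$ is a pattern, with each vertex as its own origin and with the types taken from $M$. A disjoint union of closed patterns is closed. Containment of patterns means containment as a subgraph, with the same origins and types.

\begin{lem}\label{lem:close}
For every pattern $H_0$ and every $p\ge1$, some closed pattern contains $p$ disjoint copies of $H_0$.
\end{lem}
\begin{proof}
Choose a balanced $\lambda$ with even values such that $\lambda(a)\ge|o^{-1}(a)|$ for all $a$. Add isolated vertices to $H_0$ until each $a$ is the origin of exactly $\lambda(a)$ vertices. For each scarce $\tau$, give each vertex $u$ exactly $\deg_\tau(o(u))-\deg^{H_0}_\tau(u)$ half-edges of type $\tau$.

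There are equally many half-edges of types $\tau$ and $\tau^{-1}$, because $\lambda$ is balanced and each edge of $H_0$ contributes equally to both types. If $\tau=\tau^{-1}$, their number is even. So the half-edges can be paired, each with one of the inverse type. This gives edges $(u_1,w_1),\dots,(u_q,w_q)$, which may include loops and parallel edges.

Let $n\ge\max(p,2q+1)$. On $V(H_0)\times\mathbb Z_n$, place a copy of $H_0$ on each set $V(H_0)\times\{i\}$. Join $(u_j,i)$ to $(w_j,i+j)$ for all $i$ and $j$, with the type of the $j$th edge. The graph is simple, since $0,\pm1,\dots,\pm q$ are distinct modulo $n$. Give $(u,i)$ the origin of $u$. Its scarce degrees are those of this origin, and its other degrees are as in $H_0$.
\end{proof}

\subsection{From patterns to models}

An \emph{extension} of a graph $G$ is the union of $G$ with a forest of maximum degree at most $D+1$, each component of which contains at most one vertex of $G$. In an extension, every cycle lies in $G$, and so does every path between vertices of $G$. Extensions by a nonempty forest are needed only when $M$ is infinite.

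\begin{lem}\label{lem:complete}
There is a finite set $B\subseteq M$ with the following property. For each closed pattern $H$ there are an extension $H^+$ of $H$ and a model of $\varphi^*$ with universe $B\uplus V(H^+)$, such that:
\begin{enumerate}
\item the vertices and edges of $H$ have the types that the pattern prescribes;
\item every vertex of $H^+$ has the 1-type of a pumpable element of $M$;
\item distinct nonadjacent vertices of $H^+$ have a silent type, which may be chosen freely among the silent types joining their 1-types.
\end{enumerate}
If $M$ is finite, then $H^+=H$ and the model can be computed from $H$ in polynomial time.
\end{lem}
\begin{proof}
Let $B=M$ if $M$ is finite, and $B=(M\setminus U)\cup U_0$ otherwise. The elements of $M\setminus B$ are pumpable and occur in no scarce pair. Start with the substructure induced on $B$ and a disjoint copy of $H$. Every vertex $u$ outside $B$ will have an origin $o(u)\in M^\circ$, and the 1-type of that origin. We maintain that no outgoing degree of $u$ exceeds that of $o(u)$.

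First, whenever $a\in B$ addresses some $a'\notin B$ in $M$, create a vertex $u$ with origin $a'$ and set $\tp(a,u)=\tp(a,a')$. Now the elements of $B$ have the same outgoing degrees as in $M$. These degrees will not change.

Next, process each vertex $u$ outside $B$ once, in order of creation. For each outgoing type $\tau$, let $r$ be the number of pairs of type $\tau$ that $u$ still lacks, compared with $o(u)$. If $r>0$, we distinguish two cases.
\begin{itemize}
\item \emph{$\tau$ is two-way.} Then $\tau$ is not scarce, because $H$ is closed and the other vertices have their origins outside $B$. Infinitely many pairs $(a,a')$ of $M$ have type $\tau$, and each $a'$ occurs in at most $D$ of them. Choose one with $a'\notin B$. Create $r$ vertices $w$ with origin $a'$, and set $\tp(u,w)=\tau$.
\item \emph{$\tau$ is one-way.} Choose $r$ elements $a'$ with $\tp(o(u),a')=\tau$. For each chosen $a'\notin B$, create a vertex $w$ with origin $a'$ and set $\tp(u,w)=\tau$. For each chosen $a'\in B$, set $\tp(u,a')=\tau$. This pair had no type yet: an element of $B$ that created $u$ addresses $o(u)$, whereas $a'$ does not.
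\end{itemize}
In the limit, each vertex has the outgoing degrees of its origin. Let $H^+$ consist of $H$, all created vertices, and the edges $uw$ introduced in the two cases. Each vertex creates at most $D$ others, so $H^+$ is an extension of $H$.

It remains to give silent types to the unassigned pairs. If both 1-types are frequent, we use any silent type, which exists by Lemma~\ref{lem:silent}. Otherwise, the pair is $(u,a)$ with $u\in V(H^+)$ and $a\in B$ of infrequent 1-type. Since $o(u)\in U$, the element $a$ differs from $o(u)$ and does not address it.

Suppose that $o(u)$ addresses $a$, necessarily with a one-way type $\tau$. Before $u$ was processed, it was paired only with vertices of $H^+$ and possibly with an element of $B$ that addresses $o(u)$. All of these have frequent 1-types, so $u$ had no pair of type $\tau$. Hence all elements $a'$ with $\tp(o(u),a')=\tau$ were chosen, including $a$. This contradicts the assumption that $(u,a)$ is unassigned. So $\tp(o(u),a)$ is silent, and we use it for $(u,a)$.

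The result satisfies $\varphi^*$. If $M$ is finite, no vertex is created.
\end{proof}

We call such a model a \emph{completion} of $H$.

\section{The Classification of the Classes of Models}\label{sec:class}

This section proves the structural results. We define three kinds of obstructions, describe the classes that avoid them, and then show what their presence allows us to interpret.

\subsection{Obstructions}

A 2-type is \emph{active} if some silent type joins the same 1-types and has a different link. Intuitively, an active pair deviates visibly from a possible default. For a model $M$ of $\varphi^*$, let $\act(M^\circ)$ be the graph of active pairs on $M^\circ$. For a pattern $H$, let $\act(H)$ be its spanning subgraph of active edges.

\begin{defi}
A path $u_0\dots u_\ell$ of active pairs, with $\ell\ge1$, is \emph{outward} if $u_0$ does not address $u_1$ and $u_\ell$ does not address $u_{\ell-1}$. An \emph{active bicycle} is a bicycle of active pairs, and a \emph{Gaifman bicycle} is a bicycle of pairs with nonempty links. We say that $\varphi$ \emph{admits} an obstruction of one of these three kinds if some model $M$ of $\varphi^*$ contains one with all its vertices in $M^\circ$.
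\end{defi}

If the silent types joining $\pi$ to $\rho$ exist and all have the same link, let $b(\pi,\rho)$ be this link. Otherwise, let $b(\pi,\rho)=\emptyset$. Then $b(\rho,\pi)=b(\pi,\rho)^{-1}$.

\begin{lem}\label{lem:tame}\hfill
\begin{enumerate}
\item If $\varphi$ admits no active bicycle, then $\K_\varphi$ is tree-like.
\item If $\varphi$ admits no outward path, then $\K_\varphi$ is sparse.
\item If $\varphi$ admits no Gaifman bicycle, then $\K_\varphi$ has treewidth at most $\max(C,N+2)$.
\end{enumerate}
\end{lem}
\begin{proof}
A model with fewer than $C$ elements is a $C$-variant of the empty graph, and has treewidth less than $C$. Any other model is the reduct of a model $M$ of $\varphi^*$. Take $Z=M\setminus M^\circ$ and color the elements of $M^\circ$ by their 1-types. By Lemma~\ref{lem:silent}, an inactive pair $a,a'\in M^\circ$ has link $b(\tp(a),\tp(a'))$. So, by Lemma~\ref{lem:few}, the reduct is a $\max(N,T)$-variant of $\act(M^\circ)$. This proves the first point.

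For the second point, suppose that $\act(M^\circ)$ contains a subdivision of $K_{2D+2}$. It consists of $(D+1)(2D+1)$ paths between branch vertices. Each branch vertex addresses its neighbor on at most $D$ of them, which excludes at most $2D(D+1)$ paths. Any remaining path is outward.

For the third point, deleting at most $N$ vertices from the Gaifman graph leaves a pseudoforest.
\end{proof}

\subsection{Defining the active pairs}

Activity is defined using auxiliary symbols, whereas an interpretation may use only $\sigma$. We overcome this by separating two cases. Let $\Pi^\circ$ be the set of 1-types of the elements of $M^\circ$. The model $M$ is \emph{ambiguous} if two silent types with different links join the same $\pi,\rho\in\Pi^\circ$, where possibly $\pi=\rho$.

An interpretation is called \emph{efficient} if, under the finite semantics, the model and parameters that represent $G$ can be computed in polynomial time, and the model has $O(|V(G)|+|E(G)|)$ elements. Under the unrestricted semantics, this word imposes no condition.

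\begin{lem}\label{lem:amb}
If some model $M$ of $\varphi^*$ is ambiguous, then $\K_\varphi$ efficiently interprets all finite graphs.
\end{lem}
\begin{proof}
Let $\tau_0,\tau_1$ be silent types with different links that join $\pi$ to $\rho$. By Lemma~\ref{lem:close}, some closed pattern $H$ has distinct vertices $u$ and $w$ of 1-types $\pi$ and $\rho$. Given $G$, complete the disjoint union of copies $H_i$ of $H$, for $i\in V(G)\uplus E(G)\uplus\{1,2,3,4\}$. Write $u_i,w_i$ for the copies of $u,w$.

Let $W$ consist of $B$, the vertices $w_1,w_2,u_3,u_4$, and their neighbors in the extension. Its size is bounded independently of $G$, so parameters can name all its elements. Using the freedom in Lemma~\ref{lem:complete}, choose the following silent types, for all $a\notin W$.
\begin{itemize}
\item If $a=u_g$ with $g\in V(G)$, the pairs $(a,w_1)$ and $(a,w_2)$ get $\tau_0$ and $\tau_1$. Otherwise, they get the same type.
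\item If $a=w_e$ with $e\in E(G)$, the pairs $(u_3,a)$ and $(u_4,a)$ get $\tau_0$ and $\tau_1$. Otherwise, they get the same type.
\item The pair $(u_g,w_e)$ gets $\tau_1$ if $g\in e$, and $\tau_0$ otherwise.
\end{itemize}
These choices concern different pairs. Comparing links defines the set of all $u_g$, the set of all $w_e$, and the incidence relation between them. This defines $G$.
\end{proof}

\begin{lem}\label{lem:recover}
Suppose that $M$ is not ambiguous. There are fixed formulas over $\sigma$ such that, for each closed pattern $H$, they define with parameters an extension of $\act(H)$ in some member of $\K_\varphi$. If $M$ is finite, this member has $|V(H)|+O(1)$ elements and is computable from $H$ in polynomial time, together with the parameters.
\end{lem}
\begin{proof}
Fix a closed pattern $H_*$ that has a vertex $c_\rho$ of 1-type $\rho$, for each $\rho\in\Pi^\circ$. Complete $H\uplus H_*$. Use parameters to name the boundedly many elements that lie in $B$, lie in $H_*$, or are adjacent to $H_*$ in the extension. Let $X$ be the set of the other elements. It contains $V(H)$.

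Since $M$ is not ambiguous, a pair with 1-types $\pi,\rho\in\Pi^\circ$ is active exactly when its link differs from $b(\pi,\rho)$. In particular, silent pairs in $X$ are inactive. So the active pairs in $X$ form an extension of $\act(H)$, and it suffices to define $b(\tp(a),\tp(a'))$ for $a,a'\in X$.

Say that $\pi\in\Pi^\circ$ \emph{fits} $a\in X$ if $\lk(a,c_\rho)=b(\pi,\rho)$ for all $\rho\in\Pi^\circ$. This is a quantifier-free condition on $a$. The pairs $(a,c_\rho)$ are silent, so $\pi$ fits $a$ exactly when $b(\pi,\cdot)=b(\tp(a),\cdot)$ on $\Pi^\circ$. In particular, $\tp(a)$ fits $a$. If $\pi$ fits $a$ and $\pi'$ fits $a'$, then
\[
b(\pi,\pi')=b(\tp(a),\pi')=b(\pi',\tp(a))^{-1}=b(\tp(a'),\tp(a))^{-1}=b(\tp(a),\tp(a')).
\]
Hence a finite disjunction over $\pi$ and $\pi'$ defines the active pairs.
\end{proof}

\subsection{Interpreting graphs}

We first treat bicycles. The construction takes many copies of a pattern and permutes two of its edges across the copies. Cycles of medium length mark the vertices of the graph to be encoded, and long corridors represent its edges.

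\begin{lem}\label{lem:glue}
Let $\Theta$ be a set of 2-types closed under inversion, and write $H[\Theta]$ for the spanning subgraph of a pattern $H$ whose edges have types in $\Theta$. Suppose that $H$ is closed and that $H[\Theta]$ contains a bicycle. From each finite subcubic graph $G$ one can compute, in polynomial time, a closed pattern $H_G$ with $O(|V(G)|)$ vertices such that:
\begin{enumerate}
\item $G$ is a minor of $H_G[\Theta]$;
\item formulas independent of $G$ interpret $G$ in every extension of $H_G[\Theta]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K$ be a component of $H[\Theta]$ that contains a bicycle. It has two edges $e=uu'$ and $e'=ww'$ such that $K-e-e'$ is connected. Put
\[
h=|V(H)|,\qquad r=h+1,\qquad m=2rh+1.
\]
We define a set $I$ and two permutations $s,t$ of it. For each $g\in V(G)$, introduce a set $I_g$ of $r$ indices, forming a cycle of $s$. For each edge $gg'$ of $G$, select one index in $I_g$ and one in $I_{g'}$, never selecting an index twice. Together with $2m-2$ new indices, let these two form a cycle of $t$ of length $2m$, on which they are opposite. Each permutation fixes the indices on which it has not been specified.

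The pattern $H_G$ has vertex set $V(H)\times I$. Each edge of $H$ other than $e,e'$ is copied within every set $V(H)\times\{i\}$. The edge $e$ gives the edges $(u,i)(u',s(i))$, and $e'$ gives the edges $(w,i)(w',t(i))$. Origins and types are inherited from $H$. This graph is a cover of $H$, so it is simple and all typed degrees are preserved. Hence $H_G$ is a closed pattern.

Consider $H_G[\Theta]$. The components of $H[\Theta]$ other than $K$ give components with at most $h$ vertices. Call the subgraph induced on $V(K)\times\{i\}$ a \emph{sheet}, and call an edge between different sheets a \emph{crossing}. Every sheet is connected. The sheets indexed by $I_g$ induce a connected graph $\Gamma_g$ with at most $rh$ vertices.

An edge $gg'$ of $G$ gives two \emph{corridors} between $\Gamma_g$ and $\Gamma_{g'}$. Each is a chain of $m$ crossings and $m-1$ intermediate sheets. An intermediate sheet is a copy of $K-e'$ that meets exactly two crossings, at $w$ and at $w'$. So a shortest passage through any corridor has length
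\[
\Lambda=m+(m-1)\,\mathrm{dist}_{K-e'}(w,w')>2rh.
\]
Contracting each $\Gamma_g$, and keeping one corridor for each edge, shows that $G$ is a minor.

For the second point, call a vertex \emph{marked} if it lies on a cycle whose length is greater than $h$ and at most $rh$. Such a cycle does not use the forest of the extension. It is too long to lie in a single sheet or in a small component. It uses no crossing of a corridor, because it would then use all $m>rh$ of them. Hence it lies in some $\Gamma_g$.

Conversely, each $\Gamma_g$ contains a marked vertex. Indeed, take a path from $u'$ to $u$ in $K-e-e'$, with $c\le h$ vertices. Its copies in the sheets of $\Gamma_g$, together with the copies of $e$, form a cycle of length $rc$, and $h<rc\le rh$.

Finally, consider marked vertices in $\Gamma_g$ and $\Gamma_{g'}$, at distance $d\le\infty$ in the extension. Paths between them do not use the forest.
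\begin{itemize}
\item If $g=g'$, then $d<rh<\Lambda$.
\item If $g$ and $g'$ are adjacent, then $\Lambda\le d<\Lambda+2rh<2\Lambda$.
\item Otherwise, every path passes through at least two corridors, so $d\ge2\Lambda$.
\end{itemize}
Take the marked vertices as the domain, $d<\Lambda$ as the equivalence, and $\Lambda\le d<2\Lambda$ as the adjacency. These conditions are first-order, since $h$, $r$ and $\Lambda$ do not depend on $G$.
\end{proof}

An outward path gives more freedom. Its ends do not count the edges that reach them, so these edges can be redirected.

\begin{lem}\label{lem:wild}\hfill
\begin{enumerate}
\item If $\varphi$ admits an active bicycle, then $\K_\varphi$ efficiently interprets all finite subcubic graphs.
\item If $\varphi$ admits an outward path, then $\K_\varphi$ efficiently interprets all finite graphs.
\item If $\varphi$ admits a Gaifman bicycle, then $\K_\varphi$ has unbounded treewidth.
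\end{enumerate}
\end{lem}
\begin{proof}
Let the obstruction lie in $M^\circ$. By Lemma~\ref{lem:close}, it is contained in a closed pattern $H$. For the third point, apply Lemma~\ref{lem:glue} to the set of types with a nonempty link. The Gaifman graph of a completion of $H_G$ has $G$ as a minor, and subcubic graphs have unbounded treewidth.

For the other points we may assume, by Lemma~\ref{lem:amb}, that $M$ is not ambiguous. The first point then follows from Lemma~\ref{lem:glue}, applied to the active types, and Lemma~\ref{lem:recover}.

For the second point, let $u_0\dots u_\ell$ be the outward path in $H$. We have $\ell\ge2$, since a silent active pair would make $M$ ambiguous. In a disjoint union of copies of $H$, we can \emph{redirect the first edge} of a copy: replace its edge $u_1u_0$ by an edge of the same type from its $u_1$ to the $u_0$ of another copy. As $\tau_H(u_0,u_1)$ is not outgoing, this changes no outgoing degree. The last edge can be redirected in the same way.

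Put $\Delta=|V(H)|+D+1$. Given a finite graph $G$, take the following copies of $H$.
\begin{itemize}
\item For each vertex $g$, take a copy, and call its $u_0$ the \emph{hub} of $g$. Take $3\Delta$ more copies, with their first edges redirected to this hub.
\item For each edge $e$, take a copy, and call its $u_\ell$ the \emph{hub} of $e$. Take $\Delta$ more copies, with their last edges redirected to this hub.
\item For each incidence $g\in e$, take a \emph{connecting} copy, with its first edge redirected to the hub of $g$ and its last edge to the hub of $e$.
\end{itemize}
The result $H'$ is a closed pattern with $O(|V(G)|+|E(G)|)$ vertices. In any extension of $\act(H')$, vertex hubs have degree at least $3\Delta$. Edge hubs have degree at least $\Delta$ and less than $2\Delta+2\le3\Delta$. All other degrees are less than $\Delta$. So both sets of hubs are definable.

No two hubs are adjacent. Deleting the hubs leaves no edge between different copies, and only a connecting copy is adjacent to two hubs. Therefore, the hubs of $g$ and $e$ are joined by a path of length at most $\ell$ with no hub in its interior exactly when $g\in e$. This defines $G$ in the extension, and Lemma~\ref{lem:recover} concludes the proof.
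\end{proof}

\subsection{The characterization theorems}

We can now characterize the \ctwo\ sentences whose theory is decidable.

\begin{thm}\label{thm:theory}
For each \ctwo\ sentence $\varphi$, the following are equivalent:
\begin{enumerate}
\item\label{t1} $\varphi$ admits no active bicycle;
\item\label{t2} $\K_\varphi$ is tree-like;
\item\label{t3} the \mso\ theory of $\K_\varphi$ is decidable;
\item\label{t4} the first-order theory of $\K_\varphi$ is decidable;
\item\label{t5} $\K_\varphi$ does not interpret all finite subcubic graphs.
\end{enumerate}
Under the finite semantics, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{5}
\item\label{t6} $\K_\varphi$ has bounded clique-width;
\item\label{t7} $\K_\varphi$ has $2^{O(n)}$ members with $n$ elements, up to isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
``(\ref{t1})$\Rightarrow$(\ref{t2})'' This is Lemma~\ref{lem:tame}.

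``(\ref{t2})$\Rightarrow$(\ref{t3})'' By the encoding that follows Definition~\ref{def:variant}, fixed quantifier-free formulas produce every member of $\K_\varphi$ from a colored unary function on the same universe. An \mso\ sentence $\theta$ holds throughout $\K_\varphi$ exactly when the translation of $\varphi\to\theta$ holds in all colored unary functions, finite or countable according to the semantics. This is decidable by Fact~\ref{fact:known}(\ref{k:rabin}).

``(\ref{t3})$\Rightarrow$(\ref{t4})'' This is immediate.

``(\ref{t4})$\Rightarrow$(\ref{t5})'' Suppose that there is such an interpretation. For a sentence $\theta$ about graphs, write a sentence saying that, for all parameters, if the three formulas define a graph then this graph satisfies $\theta$. This reduces the theory of a class that contains all finite subcubic graphs to the theory of $\K_\varphi$. The latter is therefore undecidable, by Fact~\ref{fact:known}(\ref{k:willard}).

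``(\ref{t5})$\Rightarrow$(\ref{t1})'' This is Lemma~\ref{lem:wild}.

Now assume the finite semantics. Colored unary functions have treewidth at most two, and there are $2^{O(n)}$ of them on $n$ elements, up to isomorphism. So (\ref{t2}) implies (\ref{t6}) and (\ref{t7}), using Fact~\ref{fact:known}(\ref{k:cw}). The same fact shows that (\ref{t6}) implies (\ref{t3}), because $\K_\varphi$ is first-order definable.

Finally, suppose that (\ref{t1}) fails. There are $n^{\Omega(n)}$ nonisomorphic subcubic graphs on $n$ vertices. By Lemma~\ref{lem:wild}, each is interpreted in a model with $O(n)$ elements. One model yields only $n^{O(1)}$ graphs, as the number of parameters is fixed. Hence (\ref{t7}) fails.
\end{proof}

Outward paths determine the second dividing line.

\begin{thm}\label{thm:stable}
For each \ctwo\ sentence $\varphi$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ admits no outward path;
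\item $\K_\varphi$ is sparse;
\item $\K_\varphi$ is stable;
\item $\K_\varphi$ does not interpret all finite graphs.
\end{enumerate}
Under the finite semantics, query evaluation on $\K_\varphi$ is fixed-parameter tractable if these conditions hold, and $\mathsf{AW}[*]$-hard otherwise.
\end{thm}
\begin{proof}
The first condition implies the second by Lemma~\ref{lem:tame}. The second implies the third by the encoding of variants and Fact~\ref{fact:known}(\ref{k:sparse}). The third implies the fourth, which implies the first by Lemma~\ref{lem:wild}. If the conditions fail, the efficient interpretation and Fact~\ref{fact:known}(\ref{k:aw}) give the hardness.

For tractability, we must compute the encoding of a given $A\in\K_\varphi$. Let $A$ be a $k$-variant of a graph $G$ with no subdivision of $K_k$, witnessed by $Z$, $\col$ and $b$. Then $G$ contains no $K_{s,s}$, where $s=k^2$. Choose a set $R_c$ of $2s$ elements in each color class $c$ that is large enough. Let $S$ consist of $Z$, the smaller color classes, the sets $R_c$, and all vertices that have at least $s$ neighbors in some $R_c$. Any $s$ vertices have fewer than $s$ common neighbors, so $|S|$ is bounded in terms of $k$.

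For $a\notin S$, the link $b(\col(a),c)$ is the one that $a$ has to the majority of $R_c$. Thus the links of $a$ to $S$ determine its row of $b$ on the large colors. By the symmetry of $b$, for $a,a'\notin S$, the value $b(\col(a),\col(a'))$ depends only on the links of $a$ and $a'$ to $S$. So $A$ is a variant of $G-S$, with exceptional set $S$ and with each element colored by its links to $S$.

The algorithm tries all sets $S$ of this bounded size and all tables for the resulting coloring. For each choice, it forms the graph of the pairs that disagree with the table, and tests in polynomial time for a subdivision of $K_k$ \cite{RS}. For some choice this graph is a subgraph of $G$, and has no such subdivision. The algorithm then translates the query to the encoding of $A$ and applies Fact~\ref{fact:known}(\ref{k:sparse}).
\end{proof}

A tree-like class is sparse, so these two theorems give the three cases listed in the introduction.

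\section{The Decision Procedure}\label{sec:alg}

It remains to decide whether $\varphi$ admits an obstruction. Pumpability is not defined by a formula, but Lemma~\ref{lem:few} lets us avoid testing it: among more than $N$ disjoint obstructions, one lies in $M^\circ$. We first show that there are many small obstructions whenever there is one.

\begin{lem}\label{lem:small}
Suppose that $\varphi$ admits an obstruction of one of the three kinds. For every $p$, some model of $\varphi^*$ contains $p$ disjoint obstructions of that kind, each with at most $q:=3T+6$ vertices. Bicycles can be chosen minimal.
\end{lem}
\begin{proof}
View a minimal bicycle, or an outward path, in $M^\circ$ as a pattern. Let $u_0\dots u_\ell$ be one of its threads, or the outward path itself. If $\ell>T+2$, there are $1\le i<j\le\ell-2$ such that $(u_i,u_{i+1})$ and $(u_j,u_{j+1})$ have the same type $\tau$. Delete $u_{i+1},\dots,u_j$, and join $u_i$ to $u_{j+1}$ with type $\tau$.

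The remaining vertices keep their typed degrees. The first and last edges are unchanged and at least three edges remain, so the graph is still simple. We obtain a smaller pattern of the same shape, with no new edge types. Repeat until each thread has at most $T+2$ edges, and apply Lemmas~\ref{lem:close} and~\ref{lem:complete}.
\end{proof}

To count the obstructions succinctly, we use the standard \ctwo\ description of a deep binary tree \cite{GOR}. A unary predicate selects its nodes, and $n$ further predicates give each node a level in $\{0,\dots,2^n-1\}$. There is exactly one node of level zero. Each node below the last level has exactly two children, each child has the next level, and each node of positive level has exactly one parent. This takes a sentence of size polynomial in $n$. In every model, finite or not, the tree has exactly
\[
L=2^{2^n-1}
\]
leaves. We fix $n$, polynomial in $|\varphi|$, such that $L>6N$.

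\begin{lem}\label{lem:witness}
For each kind of obstruction, one can compute in polynomial time a \ctwo\ sentence $\psi$ that has a model if and only if $\varphi$ admits an obstruction of that kind.
\end{lem}
\begin{proof}
We begin with active bicycles. The sentence $\psi$ is the conjunction of $\varphi^*$, the description of the tree, and the following conditions on new symbols.
\begin{enumerate}
\item\label{w1} $F$ is a graph, and all its edges are active.
\item\label{w2} Every degree in $F$ is $0$, $2$, $3$ or $4$, and $P$ is the set of vertices of degree at least three.
\item\label{w3} There is an injection from the leaves of the tree into $P$.
\item\label{w4} There is a map from the nonisolated vertices of $F$ to the leaves, in which each leaf has at most $q$ preimages.
\end{enumerate}
Conditions (\ref{w2})--(\ref{w4}) are directly expressible, with $q$ written in binary. For (\ref{w1}), add a primed copy of each binary symbol of $\sigma^*$. On each pair $\{a,a'\}$, the primed symbols describe a second 2-type with the same 1-types. If $F(a,a')$ holds, we require this second type to satisfy $\beta$ in both directions, to be silent, and to have a link different from $\lk(a,a')$. This is a quantifier-free condition of polynomial size.

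Suppose that $\varphi$ admits an active bicycle. Apply Lemma~\ref{lem:small} with $p=2L$, so that the universe is large enough to carry the tree. Let $F$ consist of $L$ of the bicycles. All conditions can then be satisfied.

Conversely, let $M$ be the $\sigma^*$-reduct of a model of $\psi$. By (\ref{w4}), $F$ has finitely many nonisolated vertices. By (\ref{w2}) and (\ref{w3}), its number of edges exceeds their number by at least $L/2>3N$. Deleting a vertex lowers this difference by at most three. By Lemma~\ref{lem:few}, the difference is still positive after we delete the vertices outside $M^\circ$. So some remaining component is an active bicycle in $M^\circ$.

For Gaifman bicycles, replace ``active'' in (\ref{w1}) by ``with a nonempty link''. The proof is the same.

For outward paths, replace (\ref{w2}) by the following: all degrees in $F$ are at most two, $P$ is the set of vertices of degree one, and no element of $P$ addresses its $F$-neighbor. Lemma~\ref{lem:small} again provides a model of $\psi$ if $\varphi$ admits an outward path. Conversely, in a model of $\psi$, the graph $F$ has finitely many edges. Hence at least $L/2>N$ of its components are outward paths, and one of them lies in $M^\circ$.
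\end{proof}

We obtain the main algorithmic result.

\begin{thm}\label{thm:main}
For \ctwo, under either semantics, the decidable theory problem, the stability problem and the treewidth problem are in \conexp. So is the problem of whether the finite models of a sentence have bounded clique-width. If the treewidth of $\K_\varphi$ is bounded, it is at most $2^{2^{\mathrm{poly}(|\varphi|)}}$.
\end{thm}
\begin{proof}
By Theorems~\ref{thm:theory} and~\ref{thm:stable}, and the third points of Lemmas~\ref{lem:tame} and~\ref{lem:wild}, each property holds exactly when $\varphi$ admits no obstruction of the corresponding kind. By Lemma~\ref{lem:witness}, this means that a \ctwo\ sentence computable in polynomial time has no model. Fact~\ref{fact:known}(\ref{k:sat}) gives the complexity bound. The bound on the treewidth is $\max(C,N+2)$, by Lemma~\ref{lem:tame}.
\end{proof}

\section{Lower Bounds and the Case of Three Variables}

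This section shows that Theorem~\ref{thm:main} is tight with respect to the complexity, the width bound and the number of variables.

\begin{thm}\label{thm:lower}
The problems of Theorem~\ref{thm:main} are \conexp-complete for \ctwo, and undecidable for first-order logic with three variables. Moreover, there are \ctwo\ sentences of size polynomial in $n$ whose models have bounded treewidth, equal to at least $2^{2^n-1}-1$.
\end{thm}
\begin{proof}
Given a sentence $\chi$, add a unary symbol $V$ and a binary symbol $E$ to its signature. Let $\varphi$ say that $V$ is nonempty and that $\chi$ holds relativized to $V$. This uses no additional variable.

If $\chi$ has no model, then $\K_\varphi$ is empty and has all the properties in question. Otherwise, any finite graph can be placed on $E$ outside $V$. Then $\K_\varphi$ interprets all finite graphs, so it is unstable and has an undecidable theory. It also has unbounded treewidth and, under the finite semantics, unbounded clique-width. Thus unsatisfiability reduces to each problem, and Fact~\ref{fact:known}(\ref{k:sat}) gives both lower bounds.

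For the last claim, take the description of the tree from Section~\ref{sec:alg}. Require that every element is a node and that the leaves form a clique. All models have fewer than $2L$ elements and treewidth at least $L-1$.
\end{proof}

\section{Conclusions}

We have shown that one can decide whether a \ctwo\ sentence axiomatizes a decidable theory, at the same cost as deciding its unsatisfiability. The decidable theories are those whose models reduce to a single unary function with colors. Among the remaining classes, a second decidable condition separates the stable ones from those that interpret all finite graphs. Both conditions come from the fact that all but boundedly many elements of a model can be copied and reconnected. Our completion of patterns does not preserve global constraints such as acyclicity or transitivity. Whether the classification extends to \ctwo\ with a distinguished forest or linear order remains open.

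\end{document}
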